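# Group Quantization of Non-Linear Fields: The Classification in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantizing group of a linear field is a Heisenberg group enlarged by symmetries. We determine which other Lie algebras can play this role for a finite multiplet of local relativistic Bose fields with positive energy. The fields, smeared with Schwartz functions, are only required to close under commutation, and no form is prescribed for the bracket. In two space-time dimensions we classify all such systems with a vacuum. Each one factorizes into a generalized free field and finitely many left- and right-moving Kac-Moody and Virasoro-Kac-Moody blocks. Neither chirality nor conformal invariance is assumed. The first steps of the proof hold in any dimension and need no vacuum. Above two dimensions they force all commutators to be central.

## I. Introduction

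To quantize a system on a group, one needs a group whose generators are the basic observables. Navarro, Aldaya and Calixto [1] showed that every linear field has one: the additive group of solutions, centrally extended by the canonical product and enlarged by space-time and internal symmetries. They left open which non-linear fields have a quantizing group. For pointwise group laws they found indications that the equations of motion must be of first order, while other group laws seemed to allow more freedom [1, 2].

At the infinitesimal level this is the problem of *Lie fields*, introduced by Greenberg [3]: fields whose commutator is linear in the fields themselves. Lowenstein [4] showed that the algebraic conditions have non-trivial solutions, and Greenberg [5] that Lie fields do not scatter. The closest earlier result is that of Baumann [6], who used the spectrum condition to exclude non-trivial *scalar* Lie fields in *three or more* dimensions. Bilocal fields escape his theorem [7].

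In two dimensions there can be no such prohibition for general multiplets, because chiral currents and Virasoro fields are Lie fields. The results known to us start from a more special structure. The Lüscher-Mack theorem [8] assumes a conserved stress tensor and scale invariance. D'Andrea and Kac [9] classify semisimple algebras of fields which are already chiral. Janssens and Neeb [10] study positive-energy representations when the group law is pointwise.

Here we assume none of these structures. Our main result, Theorem 6.1, is that a two-dimensional system of Lie fields with a vacuum always has the form

$$\phi_a(x)=\chi_a(x)+B_a(x^0-x^1)+\bar B_a(x^0+x^1).$$

The field $\chi$ is generalized free. The fields $B_a$ and $\bar B_a$ are linear combinations of Kac-Moody currents, Virasoro fields and their derivatives. The three parts commute. In particular, the part which is not covered by ref. [1] does obey first-order equations, whatever the group law.

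The paper is organized as follows. Part 1 holds in any dimension $d\geq2$ and uses no vacuum. It shows that closure forbids spacelike momentum transfer, and then locates the support of the commutator. In Part 2 we take $d=2$, attach a finite Lie conformal algebra to each light ray, and classify the algebras which can arise. The last section discusses the limits of the hypotheses.

# PART 1. THE GENERAL FORMALISM

## II. Lie systems

### A. Definitions

Let $U$ be a continuous unitary representation of the connected Poincaré group on $\mathcal H$. We write $U(x)=e^{i\mathsf P\cdot x}$, $X(x)=U(x)XU(x)^{-1}$, $X_\Lambda=U(\Lambda)XU(\Lambda)^{-1}$ and $\hat f(k)=\int f(x)e^{ik\cdot x}dx$. A vector $k$ is *causal* if $k^2\geq0$.

*Definition* 2.1: A **Lie system** is a finite multiplet $\phi=(\phi_1,\dots,\phi_N)$ with the following properties.

a) The spectrum of $\mathsf P$ lies in the closed forward cone $\bar V_+$.

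b) The $\phi_a$ are Hermitian operator-valued tempered distributions which transform as components of tensor fields. They act on a dense domain $\mathcal D$, invariant under the fields, under $U$, and under $\eta(\mathsf P)$ for $\eta\in C_c^\infty$.

c) The fields commute at spacelike separation.

d) The space $\mathcal L=\{\phi(f)+c\;:\;f\in\mathcal S(\mathbb R^d;\mathbb C^N),\ c\in\mathbb C\}$ is closed under commutators.

Thus $\mathcal L$ is the complexified Lie algebra of a quantizing group, as represented on $\mathcal H$, with the Poincaré group acting by automorphisms. As usual, covariance implies that $\phi(f)$ adds to a state a momentum in $\operatorname{supp}\hat f$.

*Definition* 2.2: A Lie system **has a vacuum** if there is a cyclic Poincaré-invariant unit vector $\Omega$ which spans the translation-invariant vectors. In this case $\mathcal D$ is the Wightman domain, obtained from $\Omega$ by applying products of fields smeared with Schwartz functions of all their arguments.

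### B. Examples

A Lie system with a vacuum and c-number commutators is a *generalized free field*. Its algebra is a Heisenberg algebra, as in ref. [1].

Now let $\mathfrak h$ be a compact Lie algebra, possibly zero or with a centre. Pairs of Schwartz functions $\xi:\mathbb R\to\mathbb R$, $\alpha:\mathbb R\to\mathfrak h$ form a Lie algebra:

$$[(\xi,\alpha),(\eta,\beta)]=(\xi\eta'-\eta\xi',\ \xi\beta'-\eta\alpha'+[\alpha,\beta]).\tag{2.1}$$

Extend it centrally by a non-zero multiple of $\int\xi'\eta''$ plus $\int\kappa(\alpha,\beta')$, where $\kappa$ is a definite invariant form on $\mathfrak h$.

*Definition* 2.3: A **chiral block** is this extended algebra or, for semisimple $\mathfrak h$, its subalgebra $\xi=0$. It is generated by $\mathfrak h$-currents and, in the first case, one Virasoro field. In $d=2$ it is *left* or *right* according as its variable is $u=x^0-x^1$ or $v=x^0+x^1$.

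In $d=2$ we write $k\cdot x=pu+qv$, so that $\bar V_+=\{p,q\geq0\}$.

## III. The momentum transfer

### A. Spacelike momenta

Closure enters through one fact: the Taylor polynomials of $\hat f$ at $k=0$, up to a given order, form a finite-dimensional representation of the Lorentz group.

*Lemma* 3.1: Let $X=\phi(f)$ and $\Phi\in\mathcal D$. Suppose that all translates of $X_\Lambda$ and $X_\Lambda^*$ annihilate $\Phi$ for $\Lambda$ in a non-empty open set $O$ of the Lorentz group. If all translates of one of $X,X^*$ annihilate $\Phi$, so do all translates of the other.

*Proof*: Write $Y=[X^*,X]=\phi(h)+c$. Let $n$ be the order, near $k=0$, of the distribution $\hat g\mapsto\langle\Phi,\phi(g)\Phi\rangle$. Consider the pair formed by $c$ and the Taylor polynomial of $\hat h$ of order $n+d$. Its Lorentz orbit is an analytic function of $\Lambda$ with values in a finite-dimensional space. Hence the part of the orbit with $\Lambda\in O$ has the same linear span as the whole orbit. There are therefore $\Lambda_i\in O$ and numbers $c_i$ with

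$$Y-\sum_ic_iY_{\Lambda_i}=\phi(h'),\qquad \hat h'(k)=O(|k|^{n+d+1}).$$

The translates of the $Y_{\Lambda_i}$ have zero expectation in $\Phi$. Take $\rho\geq0$ with $\rho(0)=1$ and $\hat\rho\in C_c^\infty$. Then

$$\int\rho(x/r)\left(\|X(x)\Phi\|^2-\|X(x)^*\Phi\|^2\right)dx=\langle\Phi,\phi(g_r)\Phi\rangle,\tag{3.1}$$

where $\hat g_r(k)=r^d\hat\rho(rk)\hat h'(k)$. The derivatives of $\hat g_r$ up to order $n$ are $O(1/r)$, so (3.1) tends to zero as $r\to\infty$. If one of the two norms vanishes identically, Fatou's lemma and continuity in $x$ show that the other does too. ∎

*Theorem* 3.1: In any Lie system, $\phi(f)=0$ whenever $\hat f$ has compact support in $k^2<0$.

*Proof*: Fix $\mu>0$ and put $\Sigma=\{k^2<-4\mu\}$. Let $S(M)$ be the following statement: $\phi(f)\Phi=0$ for all $\hat f\in C_c^\infty(\Sigma)$ and all $\Phi\in\mathcal D$ with compact momentum support in $\{K^2<M\}$. By a), $S(0)$ holds.

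Assume $S(M)$. Since $\Sigma=-\Sigma$, taking adjoints shows that such a $\phi(f)$ also annihilates every vector which it would send into the spectral subspace $K^2<M$.

Let $k\in\Sigma$ and $K\in\bar V_+$ with $K^2<M+\mu$. There is a Lorentz transformation $\Lambda$ with $|K\cdot\Lambda k|<\mu$. Indeed, for timelike $K$ we can make $\Lambda k$ orthogonal to $K$, and for null $K$ we can make $\Lambda^{-1}K$ arbitrarily small. Therefore

$$(K\pm\Lambda k)^2<M\ \text{ for both signs},\qquad (K\pm k)^2<M\ \text{ for at least one sign}.$$

These inequalities persist near $K$, $k$ and $\Lambda$. If $\Phi$ and $\hat f$ are supported close enough to $K$ and $k$, Lemma 3.1 applies and gives $\phi(f)\Phi=0$. Partitions of unity now give $S(M+\mu)$.

Thus $\phi(f)$ and its adjoint vanish on the vectors of $\mathcal D$ with compact momentum support. These are dense, so $\phi(f)=0$. Finally, $\mu$ is arbitrary. ∎

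Averaging over translations, we see that any element of $\mathcal L$ with compact spacelike momentum transfer is zero. Locality has not yet been used.

### B. The support of the commutator

In four dimensions, a scalar Wightman field without spacelike momenta is generalized free [11]. We need a statement of this kind which covers $d=2$. It rests on two standard facts.

*Lemma* 3.2: Let $F$ be a tempered distribution supported in $z^2\geq0$, and let $b$ be its Fourier transform.

a) A real analytic function cannot have a local maximum on $\operatorname{supp}b$ at a point where its gradient is spacelike.

b) If $b$ vanishes on a slab $\alpha<n\cdot k<\beta$, with $n\neq0$ null, then $F$ is supported on the line $\mathbb Rn$.

*Proof*: a) The directions in the analytic wave front set of $b$ lie in the limit cone of $\pm\operatorname{supp}F$ [13, Lemma 8.4.17], so they are causal. A non-zero gradient at a maximum on the support belongs to that wave front set [13, Theorem 8.5.6].

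b) Write $z=sn+tn'+z_\perp$, with $z^2=st-|z_\perp|^2$. Smear $F$ in $(t,z_\perp)$ with a test function supported in $t>0$ or in $t<0$. The result is supported on a half-line in $s$. Its Fourier transform is then the boundary value of a holomorphic function, and it vanishes on an interval, so it is zero. Hence $t=0$, and thus $z_\perp=0$, on $\operatorname{supp}F$. ∎

*Proposition* 3.1: Let $\psi,\psi'$ be mutually local, translation-covariant tempered fields with values in $\mathcal L$. Let $C(k_1,k_2)$ be a matrix element of their commutator in momentum space. If $d\geq3$, then $C$ is supported in $k_1+k_2=0$. If $d=2$, it is supported in

$$\{k_1+k_2=0\}\cup\{q_1=q_2=0\}\cup\{p_1=p_2=0\}.\tag{3.2}$$

*Proof*: By Theorem 3.1, the vectors $k_1$, $k_2$ and $K=k_1+k_2$ are causal on $\operatorname{supp}C$. Fix a causal $K_0\neq0$. The argument is symmetric under $k\to-k$, so we take $K_0\in\bar V_+$. For a test function $\rho$ supported near $K_0$, put

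$$b(k)=\int C(K-k,k)\rho(K)\,dK.$$

By locality, $b$ is the Fourier transform of some $F$ as in Lemma 3.2. If $b$ vanishes on two slabs with non-parallel null normals, then $F$ is supported at the origin. In that case $b$ is a polynomial, hence zero.

*The case $d\geq3$.* Choose a future null $n$ and $\delta>0$ with $n\cdot K>\delta$ on $\operatorname{supp}\rho$. On the part of $\operatorname{supp}b$ in the slab $0<n\cdot k<\delta$, both $k$ and $K-k$ lie in $\bar V_+$. This part is therefore bounded. Take a spacelike $e$ orthogonal to $n$. If this part were non-empty, the function

$$e\cdot k+\log(n\cdot k)+\log(\delta-n\cdot k)$$

would attain a maximum on it, with spacelike gradient. So $b$ vanishes on the slab. Two choices of $n$ give $b=0$.

*The case $d=2$, $K_0$ timelike.* Choose a frame with $K_0=(m,m)$. Let $\rho$ be supported within $\delta<m/100$ of $K_0$. Then $\operatorname{supp}b$ lies in the union of the square $[0,m+\delta]^2$ and the two quadrants $\{p,q\leq0\}$ and $\{p,q\geq m-\delta\}$. The functions

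$$G_\pm=\pm(p-q)+\frac{(p+q)(2m-p-q)}{4m}$$

have spacelike gradient on the square, since their two partial derivatives have opposite signs. Where the square meets the quadrants, $G_\pm\leq3\delta$. By Lemma 3.2.a), the same bound holds on the whole part of $\operatorname{supp}b$ in the square. Adding the two bounds shows that $b$ vanishes for $m/4<p<m/2$ and for $m/4<q<m/2$. So $b=0$.

*The case $d=2$, $K_0=(m,0)$.* Let $\rho$ be supported within $\delta<m$ of $K_0$. By the previous case, $q_1+q_2=0$ on the relevant part of $\operatorname{supp}C$. Hence

$$\operatorname{supp}b\subset\{q=0\}\cup\{q<0,\ p\leq0\}\cup\{q>0,\ p\geq m-\delta\}.$$

For large $j$, the distribution $q^jb$ vanishes on the slab $0<p<m-\delta$. By Lemma 3.2.b), it is a polynomial in $q$ whose coefficients are distributions in $p$. It vanishes on $\{q<0,\ p>0\}$ and on $\{q>0,\ p<m-\delta\}$, so it is zero. Thus $b$ is supported in $q=0$. The case $K_0=(0,m)$ is symmetric. ∎

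*Theorem* 3.2: If $d\geq3$, all commutators in a Lie system are central in $\mathcal L$, whether or not there is a vacuum.

*Proof*: Let $X=[\phi(f),\phi(g)]$, and let $f,g,h$ have compact support. By Proposition 3.1 the matrix elements of $X(x)$ are polynomials in $x$. So are those of $[X(x),\phi(h)]$. The latter vanish on an open set by locality, hence everywhere. Continuity extends this to Schwartz functions. ∎

# PART 2. TWO-DIMENSIONAL FIELDS

## IV. Reduction to the light rays

From now on $d=2$ and there is a vacuum. We subtract from each field its vacuum expectation value. Let $P,Q\geq0$ generate the translations in $u,v$, and let $E$ be the projector onto $\ker Q\ominus\mathbb C\Omega$.

A field has *spin* $s$ if boosts send $\psi(u,v)$ to $t^s\psi(tu,t^{-1}v)$. We choose the $\phi_a$ with definite spins, which are integers. We shall often use the Reeh-Schlieder theorem [12]: a polynomial in the fields which is localized in a bounded region and annihilates $\Omega$ is zero.

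*Definition* 4.1: A field is **admissible** if it is tempered and covariant, has integer spin and zero vacuum expectation value, and takes its values in $\mathcal L$.

### A. The form of the commutator

*Proposition* 4.1: Let $\psi,\psi'$ be mutually local admissible fields of spins $s,s'$, both local relative to $\phi$. Then

$$[\psi(x),\psi'(x')]=c(x-x')+\sum_n\frac{\partial_{u'}^n\delta(u-u')}{n!}B^n(u')+\sum_n\frac{\partial_{v'}^n\delta(v-v')}{n!}\bar B^n(v').\tag{4.1}$$

Here $c$ is a c-number and the sums are finite. The coefficient fields $B^n,\bar B^n$ are admissible, and $B^n$ has spin $s+s'-n-1$. They are local relative to any field relative to which both $\psi$ and $\psi'$ are local.

*Proof*: Let $\Gamma(f,g)$ be the component of $[\psi(f),\psi'(g)]\Omega$ orthogonal to $\Omega$. By (3.2), it is the sum of $\Gamma_L=E\Gamma\in\ker Q$ and a vector $\Gamma_R\in\ker P$.

Let $f_v$ be the translate of $f$ in the $v$ direction. For $\Psi\in\mathcal D\cap E\mathcal H$ we have

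$$\langle\Psi,\Gamma(f_v,g)\rangle=\langle\psi(f)^*\Psi,e^{-iQv}\psi'(g)\Omega\rangle-\langle\psi'(g)^*\Psi,e^{iQv}\psi(f)\Omega\rangle,\tag{4.2}$$

which is bounded in $v$. Suppose that $\hat f,\hat g$ have compact supports on which $p_1+p_2>0$. Then (4.2) is a polynomial in $v$ by (3.2), so it is constant. The vector $\Gamma(f_v,g)-\Gamma(f,g)$ itself belongs to $\mathcal D\cap E\mathcal H$, and therefore vanishes.

For general $f,g$, it follows that $\Gamma_L(f_v,g)-\Gamma_L(f,g)$ has $P=0$. It also has $Q=0$ and is orthogonal to $\Omega$, so it vanishes. Thus $\Gamma_L(x,x')$ does not depend on $v,v'$. Since it is zero at spacelike separation, it is supported in $u=u'$. It is therefore a finite sum of derivatives of $\delta(u-u')$. The same holds for $\Gamma_R$ with $u$ and $v$ exchanged.

Define $B^n(x')$ as $\int[\psi(x'+z),\psi'(x')]\rho_n(z)\,dz$ minus its vacuum expectation value. Here $\rho_n=\alpha(u)\beta(v)$ has small support, $\alpha=u^n/n!$ near $0$, $\int\beta=1$, and $\beta$ vanishes near $0$. Then $B^n\Omega$ is the $n$th coefficient of $\Gamma_L$. Define $\bar B^n$ similarly.

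The Reeh-Schlieder theorem now gives (4.1). It also shows that $B^n$ has the stated spin and depends neither on $v'$ nor on $\rho_n$. Locality follows because the support of $\rho_n$ can be arbitrarily close to the origin.

It remains to show that $B^n$ takes values in $\mathcal L$. Let $n$ be the largest index that occurs. Smear (4.1) with $(u-u')^nf_1(u)f_2(u')\beta_1(v)\beta_2(v')$, where $\beta_1,\beta_2$ have integral one and disjoint supports. This is a finite sum of product test functions, so $B^n(f_1f_2)\in\mathcal L$. Every Schwartz function is a finite sum of products of two Schwartz functions [15]. Hence $B^n(f)\in\mathcal L$ for all $f$, and we conclude by descending induction on $n$. ∎

The next lemma uses lightlike averages, as in Buchholz's theory of waves [14].

*Lemma* 4.1: If $E\psi(f)\Omega=0$ for all $f$, then all the $B^n$ in (4.1) vanish. The same holds with $\psi'$ in place of $\psi$.

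*Proof*: Take $\hat g$ supported in $p<0$, so that $\psi'(g)\Omega=0$. Take $\Psi=\Gamma_L(f,g)$, which lies in $\mathcal D$ by (4.1). The left side of (4.2) is then $\|\Psi\|^2$ for all $v$. The right side has mean zero in $v$. Thus, in momentum space,

$$\sum_n\frac{(-ip_1)^n}{n!}B^n(p_1+p_2)\Omega=0\qquad\text{for }p_2<0.$$

At fixed $p_1+p_2$ this is a polynomial in $p_1$. So $B^n\Omega=0$, and $B^n=0$. The second statement follows by antisymmetry. ∎

### B. The conformal algebra of a light ray

Recall that a Lie conformal algebra [9] is a $\mathbb C[\partial]$-module $R$ with a bracket $[a_\lambda b]=\sum_n\lambda^na_{(n)}b/n!$. Its axioms are the identities obeyed by the coefficients in the commutators of local chiral fields.

For real $p$, let $a(p)$ be the class of $a$ in $R/(\partial-ip)R$. These *modes* span a Lie algebra:

$$[a(p),b(p')]=[a_\lambda b](p+p')\big|_{\lambda=-ip}.\tag{4.3}$$

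*Definition* 4.2: A **positive conformal algebra** is a Lie conformal algebra $R=\bigoplus_{s\geq1}R_s$, free of finite rank over $\mathbb C[\partial]$, with the following structure.

a) The operator $\partial$ has degree one, and $a_{(n)}b\in R_{s+s'-n-1}$ for $a\in R_s$, $b\in R_{s'}$.

b) There is an antilinear involution $*$ of degree zero such that $a\mapsto-a^*$ is an automorphism. The fixed elements of this automorphism are called *real*.

c) There is a bilinear form $\kappa$, with $\kappa(a^*,a)>0$ for homogeneous $a\neq0$, such that

$$\omega(a(p),b(p'))=\delta_{p+p',0}\,\kappa(a,b)\,p'^{\,s+s'-1}\tag{4.4}$$

defines a 2-cocycle on the modes. The delta is a Kronecker delta.

Let $\mathcal F=\bigoplus\mathcal F_s$ be the smallest space of fields which contains the $\phi_a$ and is closed under adjoints, derivatives and taking coefficients in (4.1). Its homogeneous elements are admissible and mutually local. Boost covariance defines a bilinear form $\kappa$ on $\mathcal F$ by

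$$\langle\Omega,\psi(x)E\psi'(x')\Omega\rangle=\kappa(\psi,\psi')\int_0^\infty p^{s+s'-1}e^{-ip(u-u')}\frac{dp}{2\pi}.\tag{4.5}$$

Let $R_s$ be the quotient of $\mathcal F_s$ by the fields with $E\psi(f)\Omega=0$ for all $f$, that is, with $\kappa(\psi^*,\psi)=0$.

*Proposition* 4.2: With the products $\psi_{(n)}\psi'=B^n$, the space $R=\bigoplus R_s$ is a positive conformal algebra.

*Proof*: The products are well defined on the quotient by Lemma 4.1.

Spectral measures are finite near $p=0$, so $R_s=0$ for $s\leq0$. From (4.5) we get $\kappa(\psi,\partial\psi')=i\kappa(\psi,\psi')=-\kappa(\partial\psi,\psi')$, where $\partial=\partial_u$. Hence $\partial$ is injective on $R$.

Suppose that $\psi\in\mathcal F_s$ and $\kappa(\phi_a,\psi)=0$ for all $a$. Then $E\psi(f)\Omega$ is orthogonal to $\mathcal L\Omega$, which contains $\psi(f)\Omega$, so it is zero. Thus $\dim R_s\leq N$ for every $s$, and $R$ is free of finite rank.

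The PCT theorem for two-point functions [12] gives $\kappa(\psi',\psi)=(-1)^{s+s'}\kappa(\psi,\psi')$. Hence $*$ passes to the quotient. Moreover, the contribution of (4.5) to the c-number $c$ in (4.1) is $\kappa(\psi,\psi')(i\partial_u)^{s+s'-1}\delta(u-u')$, which corresponds to (4.4).

Finally, if one of the two fields in (4.1) depends on $u$ only, this contribution is the whole of $c$. The $\bar B^n$ then vanish, by the right-moving version of Lemma 4.1. Therefore every double commutator is a sum of two terms. One is supported in $u_1=u_2=u_3$, and the other is independent of the $u_i$. The Jacobi identity must hold for each separately. For the first term, its field part is the Jacobi identity of $R$, and its c-number part is the cocycle identity for $\omega$. ∎

Exchanging $u$ and $v$ gives a second algebra, $\bar R$.

## V. Positive conformal algebras

This section is purely algebraic. Put $a(p)^*=a^*(-p)$, so that $[X,Y]^*=[Y^*,X^*]$. Any mode $Y$ of momentum $p\neq0$ is the mode of a homogeneous element. Hence, if $Y\neq0$, the number $\omega(Y^*,Y)$ is non-zero and has the sign of $p$.

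Call $a,b$ *orthogonal* if $\omega$ vanishes between all their modes. We shall use two immediate facts.

**(P)** If $a$ is orthogonal to $a^*$, then $a=0$.

**(C)** If $a$ commutes with a subalgebra $I$, the cocycle identity makes $a$ orthogonal to $[I,I]$.

### A. The radical

*Lemma* 5.1: Let $A$ be an abelian $*$-invariant subalgebra normalized by $x$ and $x^*$. If the coefficients of $[x^*{}_\lambda x]$ commute with $A$, then $x$ commutes with $A$.

*Proof*: Let $X=x(p)$ and $Z=z(p')$, with $z\in A$ and $0<p'<p$. Since $A$ is abelian, the cocycle identity says that $\omega$ on the modes of $A$ is invariant under $X$ and $X^*$. Therefore

$$\omega([X,Z]^*,[X,Z])=\omega(Z^*,[X^*,[X,Z]])=\omega(Z^*,[X,[X^*,Z]])=\omega([X^*,Z]^*,[X^*,Z]).$$

The mode $[X,Z]$ has positive momentum and $[X^*,Z]$ has negative momentum. So both ends are zero, and $[X,Z]=0$. By (4.3) this is a polynomial identity on an open set of $(p,p')$, so $[x_\lambda z]=0$. ∎

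*Proposition* 5.1: The maximal solvable ideal $A$ of $R$ is abelian.

*Proof*: The ideal $A$ and its derived algebras $A^{(j)}$ are $*$-invariant. Suppose that the last non-zero one is $A^{(n)}$, with $n\geq1$. If $A^{(j+1)}$ commutes with $A^{(n)}$, so does $A^{(j)}$, by Lemma 5.1. By descending induction, $A^{(n)}$ commutes with $A$. By (C) it is orthogonal to $[A,A]$, which contains it. This contradicts (P). ∎

### B. The structure theorem

Let $\operatorname{Cur}\mathfrak g=\mathbb C[\partial]\otimes\mathfrak g$, with $[x_\lambda y]=[x,y]$. Let $\operatorname{Vir}=\mathbb C[\partial]T$, with $[T_\lambda T]=(\partial+2\lambda)T$. We use the following theorem of D'Andrea and Kac [9]:

> A finite semisimple Lie conformal algebra is, in a unique way, a direct sum of algebras $\operatorname{Cur}\mathfrak g$ with $\mathfrak g$ simple, and $\operatorname{Vir}\ltimes\operatorname{Cur}\mathfrak g$ with $\mathfrak g$ semisimple or zero.

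*Theorem* 5.1: A positive conformal algebra is an orthogonal direct sum of graded $*$-invariant ideals,

$$R=Z\oplus\operatorname{Cur}\mathfrak h_0\oplus\bigoplus_{i=1}^r\left(\mathbb C[\partial]T_i\ltimes\operatorname{Cur}\mathfrak h_i\right).\tag{5.1}$$

Here $Z$ is central and the other summands add up to $R'=[R,R]$. The $\mathfrak h_i\subset R_1$ have compact real forms and carry the invariant form $\kappa$, and $\mathfrak h_0$ is semisimple. Each $T_i\in R_2$ is a real Virasoro element, is orthogonal to the currents, and satisfies $[T_i{}_\lambda x]=(\partial+\lambda)x$ for $x\in\mathfrak h_i$.

*Proof*: *Step 1: the currents.* In the semisimple algebra $R/A$, let $\operatorname{Cur}\mathfrak g$ be the sum of the simple ideals of rank greater than one. Let $C$ be its preimage in $R$. The ideals $A$ and $C$ are intrinsically defined, so they are graded and $*$-invariant.

The quotient $R/C$ is a sum of Virasoro algebras. Each summand is graded, and its bracket forces its generator $T_i$ to have degree two.

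The Lie algebra $\mathfrak g=\operatorname{Cur}\mathfrak g/\partial\operatorname{Cur}\mathfrak g$ is graded by $s-1\geq0$. Its positive part is a nilpotent ideal, hence zero. Therefore $C=A+\mathbb C[\partial]R_1$.

A real $x\in R_1$ has $[x_\lambda x]=0$, so it commutes with $A$ by Lemma 5.1. Thus $C$ commutes with $A$. The Lie algebra $R_1$ is a central extension of $\mathfrak g$, so it splits. Hence $C=A\oplus\operatorname{Cur}\mathfrak g$, and $\operatorname{Cur}\mathfrak g=[C,C]$ is an ideal of $R$. The $T_i$ act on $A$ and preserve $\omega$ there.

*Step 2: the $T_i$ are real.* Otherwise the automorphism $a\mapsto-a^*$ exchanges two of them, say $T_1$ and $T_2$. They commute modulo $C$, so both act trivially on $A$ by Lemma 5.1.

Let $I\subset R$ be the preimage of the summand of $R/A$ which contains $T_1$. Then $[I,I^*]\subset A$, and $I$ commutes with $A$. Hence $I'=[I,I]$ commutes with $I^*$. By (C) and (P), $[I',I']=0$. This is impossible, since $I/A$ is perfect and non-zero.

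*Step 3: primary elements of $A$.* Fix $T=T_i$. Call a homogeneous $w\in A$ *primary of weight $\Delta$* if $[T_\lambda w]=w_1+\lambda\Delta w$ for some $w_1$. Let such a $w\neq0$ have degree $s$, and put $n=2s-1$. Invariance of $\omega$ under $T(-p-p')$, applied to $w^*(p)$ and $w(p')$, reads

$$\kappa(w_1^*,w)\,p'^{\,n+1}+\kappa(w^*,w_1)\,p^{n+1}+i\kappa(w^*,w)(p+p')\left(\bar\Delta p'^{\,n}-\Delta p^n\right)=0.\tag{5.2}$$

If $s>1$, the coefficient of $p^np'$ gives $\Delta=0$.

We now use the relations $[T_{(0)},T_{(m)}]=[\partial,T_{(m)}]=-mT_{(m-1)}$, as in the theory of conformal modules [16].

- If $\Delta=0$, then $w_1=T_{(0)}w$ is primary of weight one and degree $s+1>1$. So $w_1=0$, and $T$ commutes with $w$.
- If $\Delta\neq0$, then $s=1$, and $\partial w-w_1$ is primary of weight $\Delta$ and degree two. So $w_1=\partial w$. The coefficient of $p^2$ in (5.2) then gives $\Delta=1$.

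Thus a primary element either commutes with $T_i$ or belongs to

$$N_i=\{w\in A\cap R_1\;:\;[T_i{}_\lambda w]=(\partial+\lambda)w\}.$$

*Step 4: splitting off the centre.* For any $*$-invariant subspace $W\subset A\cap R_1$ we have $A=\mathbb C[\partial]W\oplus W^\perp$. Indeed, $\kappa$ is non-degenerate on $W$, so an element of degree $s$ is made orthogonal to $W$ by subtracting a unique element of $\partial^{s-1}W$.

By invariance of $\omega$, the complement $N_i^\perp$ is stable under $T_i$. Let $M\subset N_i^\perp$ be the submodule generated by the products $T_{i(m)}y$ with $y\in N_i^\perp$. It is graded and $*$-invariant.

Suppose $M\neq0$, and take an eigenvector $w$ of $T_{i(1)}$ in the lowest degree of $M$. It is primary, because $T_{i(m)}$ lowers the degree for $m\geq2$. It is not in $N_i$, so it commutes with $T_i$. Invariance then makes it orthogonal to $M$, contrary to (P). Hence $T_i$ commutes with $N_i^\perp$.

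Put $\mathfrak n=\sum_iN_i$, $Z=\mathfrak n^\perp\subset A$ and $\mathfrak h=\mathfrak g\oplus\mathfrak n$. Then $Z$ is central in $R$. By (C) and (P), it is orthogonal to $R'$ and meets it trivially. Since $R/A$ is perfect and $\mathfrak n\subset R'$, we obtain

$$R=Z\oplus R',\qquad R'\cap C=\operatorname{Cur}\mathfrak h.$$

On $\mathfrak h$, the cocycle conditions say that $\kappa$ is symmetric and invariant. By positivity, the real form of $\mathfrak h$ is compact.

*Step 5: the Virasoro elements.* Each $T_i$ has a unique lift to $R'\cap R_2$ which is orthogonal to $\mathfrak h$. We call it $T_i$ again. By uniqueness it is real.

The coefficients of $[T_i{}_\lambda T_j]-\delta_{ij}(\partial+2\lambda)T_i$ lie in the ideal $\operatorname{Cur}\mathfrak h$. By the cocycle identity they are also orthogonal to it, so they vanish. By (C), different $T_i$ are orthogonal.

For $x\in\mathfrak h$, the grading gives $[T_i{}_\lambda x]=\partial\alpha_ix+\lambda\Delta_ix$ with $\alpha_i,\Delta_i\in\operatorname{End}\mathfrak h$. Since $T_i$ is orthogonal to the currents, it preserves $\omega$ on them:

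$$p'\kappa\big((p\Delta_i+p'(\Delta_i-\alpha_i))x,\,y\big)=p\,\kappa\big(x,\,(p'\Delta_i+p(\Delta_i-\alpha_i))y\big).$$

Hence $\Delta_i=\alpha_i$, and this map is symmetric. Thus $[T_i(k),x(p)]=ip\,(\alpha_ix)(k+p)$.

The Jacobi identities for $T_i,x,y$ and for $T_i,T_j,x$ now give

$$\alpha_i[x,y]=[\alpha_ix,y],\qquad\alpha_i\alpha_j=\delta_{ij}\alpha_i.$$

So the $\alpha_i$ are projectors onto mutually orthogonal ideals $\mathfrak h_i$. Their common kernel $\mathfrak h_0$ is semisimple, because the centre $\mathfrak n$ lies in $\sum_{i\geq1}\mathfrak h_i$. ∎

## VI. The classification

*Theorem* 6.1: Let $\phi$ be a two-dimensional Lie system with a vacuum. There are a generalized free field $\chi$ and finitely many left and right chiral blocks, all contained in $\mathcal L$ and commuting with one another, such that

$$\phi_a(x)=\chi_a(x)+B_a(u)+\bar B_a(v).\tag{6.1}$$

The field $B_a$ is a linear combination of the currents and Virasoro fields of the left blocks and their derivatives. The same holds for $\bar B_a$ and the right blocks. The algebra $\mathcal L$ is the sum of the Heisenberg algebra of $\chi$ and the blocks, with their centres identified. The space $\mathcal H$ is the tensor product of their vacuum representations.

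*Proof*: Every element of $R'$ is represented by a field of $\mathcal F$ which depends on $u$ only, because the products $B^n$ do. This representative is unique by the Reeh-Schlieder theorem. By Theorem 5.1, these fields form mutually commuting left blocks. In the same way $\bar R'$ gives right blocks.

Left and right fields commute. The field terms in their commutator vanish by Lemma 4.1 and its right-moving version. The c-number vanishes because they create orthogonal states.

Split the class of $\phi_a$ according to $R=Z\oplus R'$, and let $B_a$ represent the second component. Define $\bar B_a$ likewise, and define $\chi_a$ by (6.1). The classes of $\chi_a$ in $R$ and $\bar R$ are central. So, by (4.1), its commutators with all fields of $\mathcal F$ are c-numbers. Those with the blocks vanish, since $Z$ is orthogonal to $R'$, and similarly on the right. The vacuum expectation values removed in Section IV are restored by adding constants to $\chi$.

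All these fields take values in $\mathcal L$, and by (6.1) they span it together with the constants.

Finally, let $X$ be a polynomial in one factor and $Y$ a polynomial in the others. The function $\langle\Omega,XY(x)\Omega\rangle=\langle\Omega,Y(x)X\Omega\rangle$ has its spectrum in $\bar V_+\cap(-\bar V_+)=\{0\}$. By uniqueness of the vacuum, it equals $\langle\Omega,X\Omega\rangle\langle\Omega,Y\Omega\rangle$. This gives the tensor product. ∎

*Corollary* 6.1.1: The system is generalized free if it has a mass gap, or if all the $\phi_a$ are scalars.

*Proof*: In the first case $R=\bar R=0$. In the second, $B_a$ and $\bar B_a$ have spin zero, so they vanish. ∎

Known results now determine which blocks occur.

*Corollary* 6.1.2: A chiral block occurs if and only if the following two conditions hold.

a) Its currents have positive two-point function, with an integer level for each simple factor.

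b) If it has a Virasoro field, of central charge $c$, and $c_S$ is the Sugawara central charge of its currents, then

$$c-c_S\in\left\{1-\frac6{m(m+1)}\;:\;m=2,3,\dots\right\}\cup[1,\infty).$$

These data determine its vacuum representation.

*Proof*: We recall the standard argument [8]. A Wightman function of a block becomes symmetric when multiplied by a high even power of $\prod_{i<j}(u_i-u_j)$. By the spectrum condition the product is a polynomial, so the Wightman function is the boundary value of a rational function. It tends to zero as $u_1\to\infty$, because the measure in (4.5) is absolutely continuous. It is therefore fixed by its poles in $u_1$, which the commutators give recursively.

So the Wightman functions are those of the vacuum module of the affine or affine-Virasoro algebra. After a Cayley transformation, their positivity is the unitarity of that module. Subtracting the Sugawara field leaves a Virasoro field which commutes with the currents. Conditions a) and b) are the necessary and sufficient conditions for unitarity of the two factors [17]. ∎

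## VII. Final comments. Perspectives

Within Definition 2.1, the question left open in ref. [1] has a definite answer. Above two dimensions commutators are central, so that only algebras of Heisenberg type occur. In two dimensions, with a vacuum, the only additional possibilities are the chiral blocks. The first-order equations anticipated in refs. [1, 2] are $\partial_vB=0$ and $\partial_u\bar B=0$.

The following cases lie outside the classification.

*Weaker closure.* The older literature writes the commutator as $\Delta(x-y)+\int c(x,y,z)\phi(z)\,dz$. Condition d) requires the smeared kernel to be a test function, so that the test functions themselves parametrize a Lie algebra. We make no claim about kernels without this property, and in $d=2$ the distinction matters. Two on-shell momenta of equal mass are determined, up to order, by their sum when it is non-zero. So the Wick square of a massive free field closes formally, an example which we recall being attributed to Glaser. It carries spacelike momenta, so by Theorem 3.1 it does not obey d).

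*Infinitely many fields.* Finiteness is used to bound the rank of $R$. Without it there are other chiral algebras, such as $W_{1+\infty}$.

*Fermi fields.* The sign argument in Lemma 5.1 is specific to Bose fields. A complex chiral fermion and its $U(1)$ current form a solvable superalgebra which is not abelian modulo constants.

*Two dimensions without a vacuum.* Proposition 3.1 still confines all commutators of non-zero total momentum to the light rays. The construction of $R$, however, uses the vacuum. Removing it would bring the undifferentiated massless scalar field into the classification.
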